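\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimB}{\dim_{\mathrm{B}}}

\begin{document}

\title[Large deviations for local Assouad dimension]{A short proof of large deviations for the local Assouad dimension of carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Some parts of a Bedford--McMullen carpet are much harder to cover than others. Fraser and Todd quantified this by proving a Large Deviation Principle for the local Assouad dimension, with respect to any Bernoulli measure. We give a short proof of their theorem, over its full range of parameters, from one count of digits and one supermultiplicative inequality. The proof needs no optimisation over scales, no auxiliary observable and no theorem from large deviations theory: it uses only Fekete's lemma.
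\\ \\
\emph{Mathematics Subject Classification} 37C45, 60F10 (primary); 28A80 (secondary).\\
\emph{Key words and phrases}: large deviations, Assouad dimension, self-affine carpet, supermultiplicativity.
\end{abstract}

\section{Introduction}

Two pieces of a self-affine set can have the same diameter and very different covering numbers. The box dimension describes the cost of covering the whole set, and the Assouad dimension describes the cost of covering its worst pieces. Neither says how common the bad pieces are. Fraser and Todd \cite{FT} answered this question for Bedford--McMullen carpets, and the purpose of this note is to give a simpler proof of their answer.

\subsection{Local Assouad dimension}
Write $N_r(E)$ for the least size of a cover of $E$ by sets of diameter at most $r$. Let $F$ be a compact set, and for $x\in F$ let $C(x,R)$ be a set of size about $R$ containing $x$; for carpets this will be an approximate square. Given $\eps>0$, the \emph{$\eps$-local Assouad dimension} of \cite{FT} is
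\[
A_F^\eps(x,R) \ = \ \sup_{0<r\leq R^{1+\eps}} \frac{\log N_r\big(C(x,R)\cap F\big)}{\log (R/r)}.
\]
It is a version of the quasi-Assouad dimension of L\"u and Xi \cite{LX} in which the location and the larger scale are held fixed. See \cite{book} for background on these dimensions.

\subsection{Large deviations}
Let $F$ be a carpet on an $m\times n$ grid and let $\mathbb{P}$ be a Bernoulli measure on $F$. The main theorem of \cite{FT} says that, for $\lambda$ and $\eps$ in ranges recalled below,
\[
\mathbb{P}\big(\{x\in F : A_F^\eps(x,R)>\lambda\}\big) \ = \ R^{\,\eps I(\lambda')/\log n\,+\,o(1)} \qquad (R\to 0).
\]
Here $\lambda'$ is an affine function of $\lambda$, and $I$ is the rate function for the logarithm of the number of rectangles in a random column. The theorem is stated in a symbolic form \cite[Theorem 5.1]{FT} and a geometric form \cite[Theorem 5.2]{FT}. We prove both.

The only earlier proof we know is the original one. It estimates covering numbers separately on the two sides of a critical scale, and replaces $A_F^\eps$ by a piecewise defined observable. It then optimises over the scales below the critical one, where there are three cases, and applies Cram\'er's theorem to the resulting maximum of averages. Finally it returns to $A_F^\eps$ using continuity of the rate function.

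We subtract $\lambda\log(R/r)$ from $\log N_r$ instead of dividing by $\log(R/r)$. A single count, valid at all scales, shows that the difference is a random walk followed by non-positive steps, up to a bounded error. The non-positive steps can be dropped, so there is nothing to optimise. The bounded error can be paid for by appending a fixed number of copies of a fullest column, which changes probabilities by a fixed factor. So neither an auxiliary observable nor continuity of the rate function is needed. The inequality which permits this appending also supplies the only tail bound we need, and so takes the place of Cram\'er's theorem. The endpoints of the range of $\lambda$ require no separate treatment.

The ingredients have the following sources. Counting approximate squares goes back to Bedford \cite{bedford} and McMullen \cite{mcmullen}. Our covering lemma is equivalent to \cite[Lemma 3.1]{FT}, whose proof in two cases reappears in \cite[Section 3]{FY}; only its form and proof differ. We keep from \cite{FT} the idea of bounding the measure of a union below by its first term and above by the sum of its terms. The use of supermultiplicativity in large deviations is due to Ruelle and Lanford, see \cite{lanford} and the short account by Cerf and Petit \cite{CP}. Once the theorem is proved we also derive the explicit formula for $I$, by the classical change of measure of Cram\'er \cite{cramer}. A different tool from large deviations, the method of types, has been applied to other covering problems for carpets in \cite{BK, BFKR}.

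\section{The class of $(\times m,\times n)$-invariant sets}

We mostly use the notation of \cite{FT}. Fix integers $2\leq m<n$ and a non-empty set of digits $\D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, and put $\gamma=\log n/\log m$. For $\bd=((i_1,j_1),(i_2,j_2),\dots)\in\D^\infty$ let
\[
\Pi(\bd) \ = \ \sum_{l=1}^\infty \big(i_l m^{-l},\, j_l n^{-l}\big).
\]
The carpet is $F=\Pi(\D^\infty)$. We call the $i_l$ \emph{column digits} and the $j_l$ \emph{row digits}, and write $\sigma$ for the left shift on $\D^\infty$.

Let $C_i=|\{j:(i,j)\in\D\}|$, let $\pi\D=\{i:C_i>0\}$ and let $M=|\pi\D|$. The numbers $C_i$ $(i\in\pi\D)$ have arithmetic mean $\Cbar=|\D|/M$, and we denote their maximum by $C_{\max}$. As in \cite{FT}, we assume that they are not all equal.

\begin{thm}[Bedford \cite{bedford}, McMullen \cite{mcmullen}, Mackay \cite{mackay}]
We have
\[
\dimB F \ = \ \frac{\log M}{\log m}+\frac{\log \Cbar}{\log n}
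\qquad\text{and}\qquad
\dimA F \ = \ \frac{\log M}{\log m}+\frac{\log C_{\max}}{\log n}.
\]
\end{thm}

This result serves only to give names to the two right hand sides.

\subsection{Bernoulli measures on $F$}
Let $\mu$ be the Bernoulli measure on $\D^\infty$ with strictly positive weights $(p_d)_{d\in\D}$, and let $\mathbb{P}=\mu\circ\Pi^{-1}$. Under $\mu$ the column digits are independent, with common law $p_i=\sum_{j}p_{(i,j)}$. Put
\[
\alpha \ = \ \frac{\log M}{\log m}+\frac{\sum_{i\in\pi\D}p_i\log C_i}{\log n},
\]
and for $\lambda\in\mathbb{R}$ put
\[
\lambda' \ = \ \Big(\lambda-\frac{\log M}{\log m}\Big)\log n.
\]
The increasing map $\lambda\mapsto\lambda'$ sends $\dimB F$, $\dimA F$ and $\alpha$ to $\log\Cbar$, $\log C_{\max}$ and $\sum_i p_i\log C_i$ respectively.

\section{The covering lemma}

For $0<r<1$ let $l_1(r)=\lceil\log_m(1/r)\rceil$ and $l_2(r)=\lceil\log_n(1/r)\rceil$, so that $l_2(r)\leq l_2(r^\gamma)=l_1(r)$. The \emph{approximate square} $Q(\bd,r)$ of radius $r$ consists of the words in $\D^\infty$ which share their first $l_1(r)$ column digits and their first $l_2(r)$ row digits with $\bd$. The local Assouad dimension at $\bd$ is
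\[
A^\eps_{\D^\infty}(\bd,R) \ = \ \sup_{0<r\leq R^{1+\eps}}\frac{\log N_r\big(\Pi(Q(\bd,R))\big)}{\log(R/r)}.
\]
We write $\asymp$ for equality up to positive factors which are bounded above and below in terms of $n$ alone.

\begin{lma}\label{cover}
For all $\bd\in\D^\infty$ and $0<r<R<1$,
\[
N_r\big(\Pi(Q(\bd,R))\big) \ \asymp \ (R/r)^{\log M/\log m}\prod_{l=l_2(R)+1}^{l_2(r)} w_l,
\qquad\text{where}\quad
w_l=\begin{cases} C_{i_l} & \text{if } l\leq l_1(R),\\ \Cbar & \text{if } l>l_1(R).\end{cases}
\]
\end{lma}

\begin{proof}
The set $Q(\bd,R)$ is partitioned into approximate squares of radius $r$, which $\Pi$ maps into distinct closed cells of the $m^{-l_1(r)}\times n^{-l_2(r)}$ grid. The sides of a cell have lengths in $(r/n,r]$. Thus four sets of diameter at most $r$ cover a cell, and any such set meets at most $(2n+2)^2$ cells. It therefore suffices to count the squares $Q(\bd',r)\subseteq Q(\bd,R)$.

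Choose the new column digits $i'_l$, $l_1(R)<l\leq l_1(r)$, first. They range freely over $\pi\D$, so there are $M^{l_1(r)-l_1(R)}\asymp(R/r)^{\log M/\log m}$ choices. For each choice, the new row digits can be chosen in
\[
\prod_{l=l_2(R)+1}^{l_2(r)}C_{i'_l}
\]
ways, where $i'_l=i_l$ for $l\leq l_1(R)$. Averaging this product over the choices of column digits replaces each factor with $l>l_1(R)$ by $\Cbar$.
\end{proof}

\section{Large deviations results}

Fix $\lambda<\dimA F$. For $L\geq1$ and $t\in\mathbb{R}$ let
\[
W_L(\bd) \ = \ \sum_{l=1}^L(\log C_{i_l}-\lambda')
\qquad\text{and}\qquad
u_L(t) \ = \ \mu(W_L>t).
\]
Since $W_{L+h}$ is the sum of the independent variables $W_L$ and $W_h\circ\sigma^L$,
\begin{equation}\label{super}
u_{L+h}(s+t) \ \geq \ u_L(s)\,u_h(t).
\end{equation}
Let $p_*$ be the weight $p_i$ of a column with $C_i=C_{\max}$, and let $\eta=\log C_{\max}-\lambda'>0$. Using this column $h$ times in succession shows that
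\begin{equation}\label{full}
u_h(t) \ \geq \ p_*^h \qquad\text{whenever } h\eta>t.
\end{equation}
In particular $\log u_L(0)$ is a superadditive sequence of real numbers. Fekete's lemma \cite{fekete} says that, for any such sequence $(x_L)$, the ratio $x_L/L$ converges to its supremum. Hence
\begin{equation}\label{rate}
I(\lambda') \ := \ -\lim_{L\to\infty}\frac{\log u_L(0)}{L}\ \in\ [0,\infty)
\qquad\text{and}\qquad
u_L(0) \ \leq \ e^{-LI(\lambda')}\quad\text{for all } L.
\end{equation}
As $u_L(0)=\mu\big(\frac1L\sum_{l=1}^L\log C_{i_l}>\lambda'\big)$, this limit is exactly the definition of the rate function in \cite[Section 5]{FT}.

Now suppose also that $\lambda\geq\dimB F$ and $0<\eps<\gamma-1$. For $0<R<1$ put
\[
k=l_2(R),\qquad a=l_2(R^{1+\eps})-k,\qquad b=l_1(R)-k.
\]
Then $a\leq b$, $a=\eps k+O(1)$ and $b=O(k)$. Since $\log(R/r)=(l_2(r)-k)\log n+O(1)$, Lemma \ref{cover} gives a constant $c>0$, independent of $\bd$, $R$ and $r$, such that
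\begin{equation}\label{walk}
\bigg|\,\log N_r\big(\Pi(Q(\bd,R))\big)-\lambda\log(R/r)\ -\sum_{l=k+1}^{l_2(r)}(\log w_l-\lambda')\,\bigg| \ \leq \ c.
\end{equation}
For $r\leq R^{1+\eps}$ the sum has at least $a$ terms, and for $r=R^{1+\eps}$ it has exactly $a$. For $L\leq b$ its first $L$ terms add up to $W_L(\sigma^k\bd)$. Every term after the $b$th equals $\log\Cbar-\lambda'\leq0$, and dropping these cannot decrease the sum. So the set $E_R=\{\bd:A^\eps_{\D^\infty}(\bd,R)>\lambda\}$ satisfies
\[
\{W_a\circ\sigma^k>c\} \ \subseteq \ E_R \ \subseteq \ \bigcup_{L=a}^b\,\{W_L\circ\sigma^k>-c\}.
\]
Fix an integer $h>c/\eta$, and let $R$ be so small that $a>h$. By shift invariance of $\mu$ and \eqref{super}--\eqref{rate},
\[
\mu(E_R) \ \geq \ u_a(c) \ \geq \ p_*^h\,u_{a-h}(0)
\]
and
\[
\mu(E_R) \ \leq \ \sum_{L=a}^b u_L(-c) \ \leq \ p_*^{-h}\sum_{L=a}^b u_{L+h}(0) \ \leq \ p_*^{-h}\,b\,e^{-aI(\lambda')}.
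\]
Both bounds are $\exp\big(-\eps kI(\lambda')+o(k)\big)$ as $R\to0$. We have proved the following theorem.

\begin{thm}\label{main}
If $\dimB F\leq\lambda<\dimA F$ and $0<\eps<\log n/\log m-1$, then
\[
\lim_{R\to0}\ \frac{1}{l_2(R)}\,\log\mu\big(\{\bd\in\D^\infty : A^\eps_{\D^\infty}(\bd,R)>\lambda\}\big) \ = \ -\eps\,I(\lambda').
\]
\end{thm}

This includes the whole range $\max\{\alpha,\dimB F\}\leq\lambda<\dimA F$ considered in \cite{FT}.

Independence entered only through \eqref{super}. Suppose that $\mu$ is merely a fully supported shift invariant probability measure, and that $\mu[\mathbf{vw}]\geq\kappa\,\mu[\mathbf{v}]\,\mu[\mathbf{w}]$ for some $\kappa\in(0,1]$ and all cylinders $[\mathbf{v}],[\mathbf{w}]$. Then the functions $\kappa u_L$ satisfy \eqref{super}, and they satisfy \eqref{full} with $\kappa p_*$ in place of $p_*$. So Theorem \ref{main} holds for these measures too, by the same proof, with $I$ defined by the limit in \eqref{rate}. Invariant Gibbs measures for H\"older potentials are examples. For the general theory of large deviations under such decoupling conditions, see \cite{CJPS}.

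\subsection{Alternative formulations}
Fraser and Todd state their theorem for two variants of $A^\eps_{\D^\infty}$, which we now recall. The first is defined on the carpet: $A_F^\eps(x,R)$ is the maximum of $A^\eps_{\D^\infty}(\bd,R)$ over the codes $\bd\in\Pi^{-1}(x)$. One may instead use the lexicographically least code.

The second is defined at the scales $R=n^{-k}$, $k\in\mathbb{N}$. Write $r=n^{-v}$ with $v>k$ real, let $v_0=\min\{v,\gamma k\}$, and let $G$ be the geometric mean of the $C_{i_l}$ over $k<l\leq\lceil v_0\rceil$. Put
\[
A(\bd,R,r) \ = \ \frac{\log M}{\log m}+\frac{(v_0-k)\log G+(v-v_0)\log\Cbar}{\log(R/r)}
\]
and
\[
A_0^\eps(\bd,k) \ = \ \sup_{0<r\leq R^{1+\eps}}A(\bd,R,r).
\]
The cases $v_0=\gamma k$ and $v_0=v$ are the two formulae which define $A(\bd,R,r)$ in \cite[Section 4]{FT}, with the terms regrouped using $|\D|=M\Cbar$.

\begin{thm}[{\cite[Theorems 5.1 and 5.2]{FT}}]
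Let $\lambda$ and $\eps$ be as in Theorem \ref{main}. Then
\[
\lim_{k\to\infty}\ \frac1k\,\log\mu\big(\{\bd\in\D^\infty:A_0^\eps(\bd,k)>\lambda\}\big) \ = \ -\eps\,I(\lambda')
\]
and, for either definition of $A_F^\eps$,
\[
\lim_{R\to0}\ \frac{\log\mathbb{P}\big(\{x\in F:A_F^\eps(x,R)>\lambda\}\big)}{\log R} \ = \ \frac{\eps\,I(\lambda')}{\log n}.
\]
\end{thm}

\begin{proof}
We have $\lceil v\rceil=l_2(r)$, $\lceil v_0\rceil=\min\{l_2(r),l_1(R)\}$ and $1\leq G,\Cbar\leq n$. So rounding $v_0$ and $v$ up changes $(v_0-k)\log G+(v-v_0)\log\Cbar$ by at most $2\log n$, and turns it into $\sum_{l=k+1}^{l_2(r)}\log w_l$. Hence \eqref{walk} holds, for a suitable $c$, with $A(\bd,R,r)\log(R/r)$ in place of $\log N_r(\Pi(Q(\bd,R)))$. The proof of Theorem \ref{main} used nothing else about covering numbers, so it gives the first limit.

Since the $C_i$ $(i\in\pi\D)$ are not all equal, $\D$ meets at least two columns and at least two rows. So for $\mu$-almost every $\bd$ neither $(i_l)$ nor $(j_l)$ is eventually constant. Such a $\bd$ is the only code of $\Pi(\bd)$, and therefore $A_F^\eps(\Pi(\bd),R)=A^\eps_{\D^\infty}(\bd,R)$. As $\log R\sim-l_2(R)\log n$, the second limit is a restatement of Theorem \ref{main}.
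\end{proof}

\subsection{The rate function}
No formula for $I$ has been needed so far. For Bernoulli measures, Cram\'er's theorem \cite{cramer} identifies $I$ as a Legendre transform, and this is quoted in \cite{FT}. We include a proof of this classical fact so that the explicit form of the rate is also self-contained.

\begin{prop}\label{legendre}
If $\alpha\leq\lambda<\dimA F$, then
\[
I(\lambda') \ = \ \max_{\theta\in\mathbb{R}}\Big(\theta\lambda'-\log\sum_{i\in\pi\D}p_iC_i^\theta\Big).
\]
\end{prop}

\begin{proof}
The convex function $\varphi(\theta)=\int e^{\theta W_1}\,d\mu$ has $\varphi'(0)\leq0$ because $\lambda\geq\alpha$, and tends to infinity as $\theta\to\infty$ because $\eta>0$. So $\varphi'(\theta)=0$ for some $\theta\geq0$, and $\rho=\varphi(\theta)$ is the minimum of $\varphi$. The claim is that $e^{-I(\lambda')}=\rho$. Markov's inequality gives $u_L(0)\leq\int e^{\theta W_L}\,d\mu=\rho^L$, and so $e^{-I(\lambda')}\leq\rho$.

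Under the probability measure $\rho^{-L}e^{\theta W_L}\,d\mu$, the $L$ terms of $W_L$ are independent, have mean $\varphi'(\theta)/\rho=0$, and are at most $\log n$ in modulus. Let $t=2\sqrt{L}\log n$. By Chebyshev's inequality this measure gives mass at least $3/4$ to $\{|W_L|<t\}$, whence $u_L(-t)\geq\frac34\rho^Le^{-\theta t}$. With $h=\lfloor t/\eta\rfloor+1$, \eqref{super}--\eqref{rate} give
\[
e^{-LI(\lambda')} \ \geq \ u_{L+h}(0) \ \geq \ p_*^h\,u_L(-t) \ \geq \ \rho^L e^{-O(\sqrt L)}.
\]
Take $L$th roots and let $L\to\infty$.
\end{proof}

\subsection{An example}
We illustrate the left endpoint with one of the carpets in \cite[Section 5.2]{FT}. Let $m=3$, $n=4$, $(C_0,C_1,C_2)=(4,1,1)$ and $p_0=p_1=p_2=1/3$. Then $\alpha=4/3$, $\dimB F=3/2$ and $\dimA F=2$. Letting $r\to0$ in Lemma \ref{cover} shows that $A_F^\eps(x,R)\geq3/2$ for all $x$ and $R$, so the probability of exceeding any $\lambda<3/2$ is $1$. At $\lambda=3/2$, however, Proposition \ref{legendre} gives
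\[
I(\lambda') \ = \ -\log\min_{\theta}\big(\tfrac13\,2^{\theta}+\tfrac23\,2^{-\theta}\big) \ = \ \tfrac12\log\tfrac98 \ > \ 0.
\]
Thus the exponent jumps at the box dimension, as observed in \cite{FT}. At such a jump, the estimate $A^\eps_{\D^\infty}(\bd,n^{-k})=A_0^\eps(\bd,k)+O(1/k)$ is not by itself enough to transfer the theorem from one observable to the other. The proof above covers this value along with all the others, because the error in \eqref{walk} stays bounded as $r\to0$.

\begin{thebibliography}{99}

\bibitem{BFKR} A.~Banaji, J.~M.~Fraser, I.~Kolossv\'ary and A.~Rutar, Assouad spectrum of Gatzouras--Lalley carpets, \emph{Adv. Math.} \textbf{484} (2026), 110707.

\bibitem{BK} A.~Banaji and I.~Kolossv\'ary, Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence, arXiv:2111.05625.

\bibitem{bedford} T.~Bedford, \emph{Crinkly curves, Markov partitions and dimension}, PhD thesis, University of Warwick, 1984.

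\bibitem{CP} R.~Cerf and P.~Petit, A short proof of Cram\'er's theorem in $\mathbb{R}$, \emph{Amer. Math. Monthly} \textbf{118} (2011), 925--931.

\bibitem{cramer} H.~Cram\'er, Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es, \emph{Actualit\'es Sci. Indust.} \textbf{736} (1938), 5--23.

\bibitem{CJPS} N.~Cuneo, V.~Jak\v{s}i\'c, C.-A.~Pillet and A.~Shirikyan, Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces, arXiv:1712.09038.

\bibitem{fekete} M.~Fekete, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.} \textbf{17} (1923), 228--249.

\bibitem{book} J.~M.~Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2020.

\bibitem{FT} J.~M.~Fraser and M.~Todd, Quantifying inhomogeneity in fractal sets, \emph{Nonlinearity} \textbf{31} (2018), 1313--1330. Our references are to the version arXiv:1511.02081.

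\bibitem{FY} J.~M.~Fraser and H.~Yu, Assouad type spectra for some fractal families, \emph{Indiana Univ. Math. J.} \textbf{67} (2018), 2005--2043; arXiv:1611.08857.

\bibitem{lanford} O.~E.~Lanford III, Entropy and equilibrium states in classical statistical mechanics, in \emph{Statistical Mechanics and Mathematical Problems}, Lecture Notes in Physics 20, Springer, 1973, 1--113.

\bibitem{LX} F.~L\"u and L.-F.~Xi, Quasi-Assouad dimension of fractals, \emph{J. Fractal Geom.} \textbf{3} (2016), 187--215.

\bibitem{mackay} J.~M.~Mackay, Assouad dimension of self-affine carpets, \emph{Conform. Geom. Dyn.} \textbf{15} (2011), 177--187.

\bibitem{mcmullen} C.~McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} \textbf{96} (1984), 1--9.

\end{thebibliography}

\end{document}
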